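\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A short proof of existence and H\"older regularity for singular or degenerate fully nonlinear parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{lemme}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Demengel's theorem on comparison, existence and global H\"older continuity for
$$u_t=F(x,\nabla u,D^2u)+h(x,t)\cdot\nabla u|\nabla u|^\alpha+f(x,t),\qquad \alpha>-1,$$
in a bounded domain with the exterior cone property. One doubling lemma gives both uniqueness and the estimate in space. One explicit barrier gives both the initial condition and the estimate in time. No H\"older continuity of $f$ or $h$ in time is needed, and the time exponent is improved when $\alpha>0$.
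\end{abstract}

\section{Introduction}

This paper concerns the Cauchy--Dirichlet problem for
$$u_t=F(x,\nabla u,D^2u)+h(x,t)\cdot\nabla u|\nabla u|^\alpha+f(x,t)$$
in $Q_T=\Omega\times]0,T[$. The operator $F$ is homogeneous of degree $\alpha>-1$ in the gradient and is undefined where the gradient vanishes. The $p$-Laplacian and the Pucci operators are the model cases.

The main result of Demengel \cite{D} is that this problem obeys a comparison principle and has a unique viscosity solution, H\"older continuous up to the boundary, when $\Omega$ satisfies a uniform exterior cone condition. We prove it again, for the same notion of solution, as Theorems \ref{comp}, \ref{exist} and \ref{hold}. The only result we quote is the theorem on sums of \cite{CIL}. The variant on $\R^N\times]0,T[$ in Section 6 of \cite{D} is a separate statement and is not treated here.

Three changes shorten the proof.

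First, the variables are doubled only once, in Lemma \ref{double}. The penalty $L|x-y|^\beta$ gives the comparison principle for large $\beta$, and the H\"older estimate in $x$ for $\beta<1$. The two times are merged inside the lemma, so no balance between space and time penalties has to be arranged. The matrix bound in the lemma also removes the need for the matrix estimate of \cite[Lemma III.1]{IL}.

Second, we estimate in $x$ before estimating in $t$. In \cite{D} the order is the opposite: an estimate near $t=0$ is propagated by translating the equation in time, and then enters a second doubling argument with a singular time penalty. These steps disappear. The estimate in $t$ follows from the barrier already needed at $t=0$, restarted at a later time. This is why $f$ need only be bounded and continuous.

Third, the barriers are used one at a time, so no infimum over a family of barriers has to be shown to be a supersolution. The cone barrier, which \cite{D} takes from \cite{BD}, is obtained here by a short compactness argument.

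\bigskip
Most of the individual tools are known. Restricting the test functions at critical points is the method of Ishii and Souganidis \cite{IS} and of Ohnuma and Sato \cite{OS}. Lemma \ref{flat} is a form of Lemma 1 of \cite{D}, and its proof by moving the centre of the penalty goes back to Chen, Giga and Goto \cite{CGG}. Perron's method for viscosity solutions is due to Ishii \cite{I}, and the use of a concave penalty to Ishii and Lions \cite{IL}.

Barriers on cones were constructed by Miller \cite{M}. Crandall, Kocan, Lions and \'Swi\c{e}ch \cite{CKLS} used such barriers for uniformly parabolic fully nonlinear problems, and Birindelli and Demengel \cite{BD} for the stationary form of the present equation.

Deducing regularity in time from regularity in space is classical; see \cite[Lemma 9.1]{BBL}. The closest argument to ours is that of Imbert, Jin and Silvestre \cite[Sections 2 and 3]{IJS}, who obtain interior estimates in this order for a regularized equation of $p$-Laplace type. Both they and \cite{D} use a power barrier with exponent $\max(2,\frac{\alpha+2}{\alpha+1})$. We take $\frac{\alpha+2}{\alpha+1}$ for every $\alpha$, which avoids a distinction of cases and improves the time exponent of \cite{D} for $\alpha>0$.

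\section{Notations and hypotheses}

Let $\Omega\subset\R^N$ be a bounded domain with the uniform exterior cone property: there are $\vartheta\in]0,\pi[$, $\bar r>0$ and, for each $z\in\partial\Omega$, a unit vector $\nu_z$ such that
$$(x-z)\cdot\nu_z\ge|x-z|\cos\vartheta\qquad\text{for }x\in\overline\Omega\cap B_{\bar r}(z).$$
We put $\widehat Q_T=\overline\Omega\times[0,T[$ and write $\partial Q_T=\widehat Q_T\setminus Q_T$ for the parabolic boundary. The symbols $\nabla$ and $D^2$ refer to $x$. The space $S$ of symmetric matrices carries the operator norm. The hypotheses are numbered as in \cite{D}, with $\alpha>-1$ and $0<a\le A$.

\begin{itemize}
\item[(H1)] $F$ is continuous on $\Omega\times(\R^N\setminus\{0\})\times S$, and $F(x,\lambda p,\mu X)=|\lambda|^\alpha\mu F(x,p,X)$ for $\lambda\ne0$, $\mu\ge0$.

\item[(H2)] $a|p|^\alpha\tr Y\le F(x,p,X+Y)-F(x,p,X)\le A|p|^\alpha\tr Y$ for $Y\ge0$.

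\item[(H3)] There is a continuous $\omega\ge0$ with $\omega(0)=0$ such that
$$F(x,\zeta(x-y),X)-F(y,\zeta(x-y),-Y)\le\omega(\zeta|x-y|^2)$$
whenever $x\ne y$, $\zeta>0$ and
$$-\zeta\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X&0\\0&Y\end{pmatrix}\le4\zeta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.$$

\item[(H5)] $h:Q_T\to\R^N$ is bounded and continuous, and
$$(h(x,t)-h(y,t))\cdot(x-y)\le c_h|x-y|^{2+\alpha}.$$
\end{itemize}
Our (H5) is implied by that of \cite{D}, for either sign of $\alpha$. Hypothesis (H4) of \cite{D} is not needed; see Remark \ref{H4}.

Let $\Mp(X)=A\tr X^+-a\tr X^-$. For $p\neq0$ set
\begin{align*}
H(x,t,p,X)&=F(x,p,X)+h(x,t)\cdot p|p|^\alpha,\\
G(p,X)&=|p|^\alpha\big(\Mp(X)+|h|_\infty|p|\big),
\end{align*}
and \emph{set $H=G=0$ for $p=0$}. We write $\Lc\varphi=\varphi_t-H(x,t,\nabla\varphi,D^2\varphi)$ and denote the equation $\Lc u=f$ by $1_{\{f\}}$. By (H1) and (H2),
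\begin{equation}\label{G}
H(x,t,p,X)\le G(p,X),\qquad H(x,t,-p,-X)\ge-G(p,X).
\end{equation}
Fix $k>\max(2,\frac{\alpha+2}{\alpha+1})$. For $c\in\R$, $\xi\in\overline\Omega$ and $\varphi=c|x-\xi|^k$, it follows that
\begin{equation}\label{small}
|H(x,t,\nabla\varphi,D^2\varphi)|\le C|c|^{1+\alpha}|x-\xi|^{k(1+\alpha)-\alpha-2}\qquad\text{in }Q_T,
\end{equation}
and the last exponent is positive.

\begin{defi}[\cite{D}]\label{def}
A locally bounded upper semicontinuous function $u$ is a subsolution of $1_{\{f\}}$ if the following hold at every $P=(\bar x,\bar t)\in Q_T$.
\begin{itemize}
\item[(i)] If $\varphi\in C^2$, $\nabla\varphi(P)\ne0$ and $u-\varphi$ has a local maximum at $P$, then $\Lc\varphi(P)\le f(P)$.
\item[(ii)] Let $J$ be an open interval centred at $\bar t$ and $\eta\in C^2(J)$. If $u(\bar x,\cdot)-\eta$ attains its maximum over $J$ at $\bar t$, and $x\mapsto\sup_J(u(x,\cdot)-\eta)$ is constant near $\bar x$, then $\eta'(\bar t)\le f(P)$.
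\end{itemize}
Supersolutions are defined symmetrically, with lower semicontinuity, minima, infima and reversed inequalities. A solution is a continuous function which is both.
\end{defi}

For functions that are not semicontinuous, the definition and Theorem \ref{comp} are applied to the envelopes $u^\star$ and $u_\star$. In the arXiv version of \cite{D}, conditions (i) and (ii) are joined by ``either \dots\ or'', but its proofs impose both. The sign in (ii) for supersolutions is misprinted there.

We call $\varphi\in C^2$ \emph{admissible} at $P=(\bar x,\bar t)$ if $\nabla\varphi(P)\ne0$, or if $\varphi=\eta(t)+c|x-\bar x|^k$ near $P$ for some $c\in\R$. Then $\varphi$ is admissible at all nearby points, and $\Lc\varphi$ is continuous near $P$ by (\ref{small}). Adding $\pm(|x-\bar x|^k+(t-\bar t)^2)$ preserves admissibility and the value $\Lc\varphi(P)$, so extrema may always be assumed strict.

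\section{Comparison principle and barriers}

\begin{theo}\label{comp}
Let $u$ and $-v$ be bounded and upper semicontinuous on $\widehat Q_T$. Suppose that $u$ is a subsolution of $1_{\{g\}}$ and $v$ is a supersolution of $1_{\{f\}}$, where $g$ and $-f$ are upper semicontinuous. If $g\le f$ in $Q_T$ and $u\le v$ on $\partial Q_T$, then $u\le v$ in $Q_T$.
\end{theo}

We state two lemmas, deduce the theorem, and then prove the lemmas.

\begin{lemme}\label{flat}
Let $u$ be locally bounded, and let $u$ and $g$ be upper semicontinuous. Then $u$ is a subsolution of $1_{\{g\}}$ if and only if $\Lc\varphi(P)\le g(P)$ whenever $\varphi$ is admissible at $P$ and $u-\varphi$ has a local maximum at $P$. The symmetric statement holds for supersolutions.
\end{lemme}

In particular, being a subsolution is a local property, and the maximum of two subsolutions is a subsolution. Moreover a $C^1$ function $w$, which is $C^2$ where $\nabla w\ne0$ and satisfies $\Lc w\le g$ pointwise, is a subsolution. Indeed, a test function has the same first derivatives as $w$ at the contact point, and (H2) applies if the gradient is not zero. The same remarks hold for supersolutions, with minima.

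\begin{lemme}\label{double}
Let $u,v,g,f$ be as in the first two sentences of Theorem \ref{comp}. For $L,\kappa>0$ and $\beta\in]0,1[\,\cup\{k\}$, define on $\overline\Omega\times\overline\Omega\times[0,T[$
$$\Phi(x,y,t)=u(x,t)-v(y,t)-L|x-y|^\beta-\frac\kappa{T-t}.$$
Suppose that every maximum point of $\Phi$ lies in $\Omega\times\Omega\times]0,T[$ and, if $\beta<1$, satisfies $x\ne y$. Then at some maximum point
\begin{equation}\label{key}
\kappa/T^2\le E+g(x,t)-f(y,t).
\end{equation}
Here $E=0$ if $x=y$. Otherwise $E=H(x,t,p,X)-H(y,t,p,-Y)$, where
$$r=|x-y|,\qquad e=\frac{x-y}r,\qquad\zeta=\beta Lr^{\beta-2},\qquad p=\zeta(x-y),$$
and $X,Y\in S$ satisfy, with $\Gamma=\frac32I+\frac{\beta^2-4}2\,e\otimes e$,
\begin{equation}\label{mat}
-2k^2\zeta\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X&0\\0&Y\end{pmatrix}\le\zeta\begin{pmatrix}\Gamma&-\Gamma\\-\Gamma&\Gamma\end{pmatrix}.
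\end{equation}
\end{lemme}

Note that $\Gamma\le\frac{k^2}2I$. Hence $\|X\|\le2k^2\zeta$, and the pair $(X,Y)/2k^2$ satisfies the matrix inequality of (H3).

\medskip\noindent{\em Proof of Theorem \ref{comp}.}
If the conclusion fails, then $m=\max(u-v-\frac\kappa{T-t})$ is positive for some $\kappa>0$, and it is attained only in $Q_T$. Take $\beta=k$, let $L\to\infty$, and consider any maximum points of $\Phi$. Since $\max\Phi\ge m$, the quantities $L|x-y|^k$ and $\frac\kappa{T-t}$ stay bounded at these points. By semicontinuity, every cluster point has the form $(\bar x,\bar x,\bar t)$ with $(\bar x,\bar t)$ realizing $m$, and $L|x-y|^k\to0$.

So Lemma \ref{double} applies for large $L$. Either $E=0$ or, by (H1), (H3) and (H5),
$$E\le2k^2\omega(\zeta r^2)+c_h(\zeta r^2)^{1+\alpha},\qquad\text{where }\zeta r^2=kLr^k\to0.$$
Along a subsequence, (\ref{key}) gives $\kappa/T^2\le g(\bar x,\bar t)-f(\bar x,\bar t)\le0$, a contradiction.\qed

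\noindent{\em Proof of Lemma \ref{flat}.}
The condition is sufficient: it contains (i), and in the situation of (ii) the function $u-\eta$ has a local maximum at $P$.

Conversely, let $u$ be a subsolution and $\varphi=\eta(t)+c|x-\bar x|^k$. We may assume that $c>0$ and that $P$ is the only maximum point of $u-\varphi$ in a compact cylinder $\overline B\times\overline J\subset Q_T$ centred at $P$. Let $(x_\xi,t_\xi)$ maximize $u-\eta-c|x-\xi|^k$ in this cylinder. Then $(x_\xi,t_\xi)\to P$ as $\xi\to\bar x$.

If $x_\xi\ne\xi$ along some sequence $\xi\to\bar x$, then (i) and (\ref{small}) give $\eta'(t_\xi)\le g(x_\xi,t_\xi)+o(1)$, whence $\eta'(\bar t)\le g(P)$. Otherwise $x_\xi=\xi$ for all $\xi$ near $\bar x$. Then $m(x)=\sup_J(u(x,\cdot)-\eta)$ satisfies $m(x)-m(\xi)\le c|x-\xi|^k$ for all $x,\xi$ near $\bar x$. As $k>1$, the function $m$ is constant near $\bar x$, and (ii) gives $\eta'(\bar t)\le g(P)$.\qed

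For Lemma \ref{double} we use the theorem on sums \cite[Theorem 3.2]{CIL}. {\em Let $w_1,w_2$ be upper semicontinuous and $\chi$ be $C^2$. Suppose that $w_1(z_1)+w_2(z_2)-\chi(z_1,z_2)$ has an interior local maximum at $(\hat z_1,\hat z_2)$, and let $Z$ be the full Hessian of $\chi$ there. For each $\varepsilon>0$ there are symmetric matrices $X_1,X_2$ with $(D_{z_i}\chi(\hat z_1,\hat z_2),X_i)\in\overline J^{2,+}w_i(\hat z_i)$ and}
$$-(\varepsilon^{-1}+\|Z\|)I\le\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}\le Z+\varepsilon Z^2.$$
Elements of $\overline J^{2,+}w_i(\hat z_i)$ are limits of the first and second derivatives of $C^2$ functions touching $w_i$ from above at points tending to $\hat z_i$.

\medskip\noindent{\em Proof of Lemma \ref{double}.}
Consider
$$u(x,t)-v(y,s)-L|x-y|^\beta-\frac\kappa{T-t}-j(t-s)^2.$$
Where this function is at least $\max\Phi$, the last two terms are bounded independently of $j$. So for large $j$ it has a maximum point $(x_j,y_j,t_j,s_j)$. By semicontinuity, a subsequence converges to some $(x,y,t,t)$, where $(x,y,t)$ maximizes $\Phi$. In particular these points are eventually interior. Put
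$$b_j=2j(t_j-s_j),\qquad a_j=b_j+\kappa(T-t_j)^{-2}\ge b_j+\kappa/T^2.$$

Suppose that $x=y$, so that $\beta=k$. Freezing $(y_j,s_j)$ gives an admissible test function for $u$ at $(x_j,t_j)$, and freezing $(x_j,t_j)$ gives one for $v$ at $(y_j,s_j)$. Lemma \ref{flat} and (\ref{small}) yield $a_j\le g(x_j,t_j)+o(1)$ and $b_j\ge f(y_j,s_j)-o(1)$. Subtracting, we get (\ref{key}).

Suppose that $x\ne y$, and define $e_j,\zeta_j,p_j,\Gamma_j$ from $x_j,y_j$. The Hessian $Z$ of the penalty is the direct sum of a time block and the space block
$$\zeta_j\begin{pmatrix}R&-R\\-R&R\end{pmatrix},\qquad R=I+(\beta-2)e_j\otimes e_j.$$
The space block has norm at most $2k\zeta_j$. The substitution $(t,s)=(\lambda t',\lambda s')$ multiplies the time block by $\lambda^2$, so for small $\lambda$ we have $\|Z\|\le2k\zeta_j$. Apply the theorem on sums to $u$ and $-v$ in these variables, with $\varepsilon=1/(4\zeta_j)$, and let $X_j,Y_j$ be the space blocks of the two matrices. They satisfy (\ref{mat}) with $\zeta_j,\Gamma_j$, because $4+2k\le2k^2$ and $R+\frac12R^2=\Gamma_j$.

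As $p_j\ne0$, condition (i) passes to the limit jets. In the original time variable it reads
\begin{align*}
a_j&\le H(x_j,t_j,p_j,X_j)+g(x_j,t_j),\\
b_j&\ge H(y_j,s_j,p_j,-Y_j)+f(y_j,s_j).
\end{align*}
The matrices are bounded. Subtracting and passing to the limit along a subsequence, we obtain (\ref{key}) and (\ref{mat}).\qed

We turn to the barriers. The following property is the one that fixes the exponent $\gamma$ in \cite{D} (Proposition 1 there and the remark after it). We only need it locally.

\begin{defi}
A number $\gamma\in]0,1[$ is a barrier exponent if there are $\rho,c_1,c_2>0$ and, for each $z\in\partial\Omega$, a continuous function $W_z$ on $\overline\Omega\cap B_\rho(z)$ such that
$$c_1|x-z|^\gamma\le W_z(x)\le c_2|x-z|^\gamma,$$
and such that every $C^2$ function $\varphi(x)$ touching $W_z$ from below at a point $x\in\Omega\cap B_\rho(z)$ satisfies there, for all $t$,
$$H(x,t,\nabla\varphi,D^2\varphi)\le-1,\qquad H(x,t,-\nabla\varphi,-D^2\varphi)\ge1.$$
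\end{defi}

\begin{prop}\label{cone}
There is $\gamma_0=\gamma_0(N,a,A,\vartheta)\in]0,1[$ such that every $\gamma\in]0,\gamma_0]$ is a barrier exponent.
\end{prop}

\noindent{\em Proof.}
Take $z=0$, $\nu=\nu_z$ and $\Sigma=\{|x|=1,\ x\cdot\nu\ge\cos\vartheta\}$. We first find a smooth function $W$ on $\R^N\setminus\{0\}$, homogeneous of degree $\gamma$, with $W>0$ and $\Mp(D^2W)<0$ on $\Sigma$. If $N=1$, take $W=|x|^\gamma$.

If $N\ge2$, let $w=x\cdot\nu/|x|$. The only zero of $\nabla w$ in $\Sigma$ is $\nu$, and there $D^2w=-(I-\nu\otimes\nu)$, so that $\Mp(D^2w)<0$. By compactness, $\Mp(D^2w)-am|\nabla w|^2<0$ on $\Sigma$ for some large $m$. Hence $W_0=\exp(m)-\exp(-mw)$ is positive on $\Sigma$ and satisfies there
$$\Mp(D^2W_0)=m\exp(-mw)\,\Mp(D^2w-m\nabla w\otimes\nabla w)<0.$$
By continuity, $W=|x|^\gamma W_0$ has the same two properties for all small $\gamma$.

On the cone over $\Sigma$, homogeneity shows that $W$ is comparable to $|x|^\gamma$ and that $\Mp(D^2W)\le-c|x|^{\gamma-2}$. Since $x\cdot\nabla W=\gamma W$, also $|\nabla W|$ is comparable to $|x|^{\gamma-1}$. Therefore, on this cone,
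$$G(\nabla W,D^2W)\le-c'|x|^{(\gamma-1)(1+\alpha)-1}\le-1\qquad\text{for }0<|x|<\rho,$$
if $\rho<\bar r$ is small. The constants do not depend on $\nu$, and (\ref{G}) concludes the proof.\qed

From now on $\gamma$ is any barrier exponent, $f$ is bounded and continuous in $Q_T$, and the boundary datum $\psi$ satisfies
\begin{equation}\label{psi}
|\psi(x,t)-\psi(y,s)|\le K(|x-y|^\gamma+|t-s|)\qquad\text{on }\partial Q_T.
\end{equation}
We set $M=\sup|\psi|$, $\Lambda=K+|f|_\infty$ and $\sigma=\frac{\alpha+2}{\alpha+1}>1$.

\begin{prop}\label{bar}
There are constants $C_0,C_1$ with the following properties.
\begin{itemize}
\item[(a)] For each $z\in\partial\Omega$, the equation $1_{\{f\}}$ has a subsolution $V_z$ and a supersolution $U_z$, bounded and continuous on $\widehat Q_T$, such that $V_z\le\psi\le U_z$ on $\partial Q_T$ and
$$V_z(x,t)\ge\psi(z,t)-C_1|x-z|^\gamma,\qquad U_z(x,t)\le\psi(z,t)+C_1|x-z|^\gamma.$$
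\item[(b)] For $y\in\overline\Omega$ and $\ell,\delta>0$, the function
$$\Pi_{y,\ell,\delta}(x,t)=\ell\delta^\gamma+\ell\delta^{\gamma-\sigma}|x-y|^\sigma+\big(C_0(\ell\delta^{\gamma-\sigma})^{1+\alpha}+\Lambda\big)t$$
is at least $\ell|x-y|^\gamma+Kt$ for $t\ge0$. For every $b\in\R$, $b+\Pi_{y,\ell,\delta}$ is a supersolution and $b-\Pi_{y,\ell,\delta}$ is a subsolution of $1_{\{f\}}$.
\end{itemize}
\end{prop}

\noindent{\em Proof.}
(a) Choose $\mu$ with $\mu c_1\ge K$, $\mu c_1\rho^\gamma>2M+|f|_\infty T$ and $\mu^{1+\alpha}\ge\Lambda$. If $\varphi$ touches $\psi(z,t)+\mu W_z(x)$ from below, then $|\varphi_t|\le K$ at the contact point. By homogeneity, $\Lc\varphi\ge\mu^{1+\alpha}-K\ge|f|_\infty$ there. So this function is a supersolution for $|x-z|<\rho$. Put
$$U_z=\min\{\psi(z,t)+\mu W_z(x),\ M+|f|_\infty t\}\qquad\text{for }|x-z|<\rho,$$
and $U_z=M+|f|_\infty t$ elsewhere. Near $|x-z|=\rho$ the minimum equals its second term, so $U_z$ is a continuous supersolution. The required inequalities follow from (\ref{psi}) and the choice of $\mu$, with $C_1=\mu c_2$. Define $V_z$ in the same way, as the maximum of $\psi(z,t)-\mu W_z$ and $-M-|f|_\infty t$.

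(b) The lower bound follows from $r^\gamma\le\delta^\gamma+\delta^{\gamma-\sigma}r^\sigma$, which is clear both for $r\le\delta$ and for $r\ge\delta$. The function $w=|x-y|^\sigma$ is $C^1$, and it is smooth where $\nabla w\ne0$. Since $(\sigma-1)\alpha+\sigma-2=0$ and $\Omega$ is bounded, $G(\nabla w,D^2w)\le C_0$ in $\Omega$. By (\ref{G}) and homogeneity, $\Lc(b+\Pi_{y,\ell,\delta})\ge\Lambda$ and $\Lc(b-\Pi_{y,\ell,\delta})\le-\Lambda$ pointwise. The remarks after Lemma \ref{flat} now apply.\qed

\section{Existence and regularity}

\begin{theo}\label{exist}
Let $\gamma$ be a barrier exponent, let $f$ be bounded and continuous, and let $\psi$ satisfy (\ref{psi}). Then $1_{\{f\}}$ has a unique bounded solution $u\in C(\widehat Q_T)$ with $u=\psi$ on $\partial Q_T$.
\end{theo}

\noindent{\em Proof.}
Uniqueness follows from Theorem \ref{comp}. Let $\mathcal E$ be the set of subsolutions $w$, bounded and upper semicontinuous on $\widehat Q_T$, with $w\le\psi$ on $\partial Q_T$. Put $u=\sup\mathcal E$.

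The functions $V_z$ and $\psi(y,0)-\Pi_{y,K,\delta}$ belong to $\mathcal E$. By Theorem \ref{comp}, every element of $\mathcal E$ lies below $U_z$ and below $\psi(y,0)+\Pi_{y,K,\delta}$. These four functions are continuous, so they also bound $u_\star$ and $u^\star$. Evaluating at $(z,t)$, and at $(y,0)$ with $\delta\to0$, we find $u_\star=u^\star=\psi$ on $\partial Q_T$.

We show that $u^\star$ is a subsolution. Let $\varphi$ be admissible at $P$, and let $u^\star-\varphi$ have a strict maximum at $P$ in a small closed ball. Choose $w_j\in\mathcal E$ and $P_j'\to P$ with $w_j(P_j')\to u^\star(P)$, and let $P_j$ maximize $w_j-\varphi$ in the ball. Then
$$(u^\star-\varphi)(P_j)\ge(w_j-\varphi)(P_j')\to(u^\star-\varphi)(P),$$
so $P_j\to P$. For large $j$, Lemma \ref{flat} gives $\Lc\varphi(P_j)\le f(P_j)$, and in the limit $\Lc\varphi(P)\le f(P)$. Thus $u^\star\in\mathcal E$ and $u=u^\star$.

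Suppose that $u_\star$ is not a supersolution. Then there are a closed ball $\overline B\subset Q_T$ with centre $P$ and an admissible $\varphi$ such that $\Lc\varphi<f$ in $\overline B$ and $u_\star-\varphi$ has in $\overline B$ the strict minimum $0$ at $P$. For small $\delta>0$ we have $\varphi+\delta<u_\star$ near $\partial B$. So the function equal to $\max(u,\varphi+\delta)$ in $B$, and to $u$ elsewhere, belongs to $\mathcal E$. Hence $\varphi+\delta\le u$ in $B$, which contradicts $u_\star(P)=\varphi(P)$.

Theorem \ref{comp} now gives $u^\star\le u_\star$, so $u$ is a continuous solution.\qed

\begin{theo}\label{hold}
The solution $u$ of Theorem \ref{exist} satisfies, on $\widehat Q_T$,
$$|u(x,t)-u(y,s)|\le C\big(|x-y|^\gamma+|t-s|^\theta\big),\qquad\theta=\frac\gamma{2+\alpha-\alpha\gamma}.$$
The constant $C$ depends on $f$ and $\psi$ only through upper bounds for $|f|_\infty$, $M$ and $K$.
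\end{theo}

Theorem 2 of \cite{D} assumes that $f$ is $\gamma_f$-H\"older in $t$, and gives the time exponent
$$\gamma^\star=\min\Big(\gamma_f,\ \frac\gamma{q_1(\alpha+1)-\alpha\gamma}\Big),\qquad q_1=\max(2,\sigma).$$
Since $q_1(\alpha+1)\ge\alpha+2$, we have $\theta\ge\gamma^\star$, with strict inequality for $\alpha>0$. So Theorem \ref{hold} contains that theorem, and also its Corollary 1 on uniform estimates.

\medskip\noindent{\em Proof.}
Comparison with $\pm(M+|f|_\infty t)$ and with $V_z$, $U_z$ gives
\begin{equation}\label{lat}
|u|\le M'=M+|f|_\infty T,\qquad|u(x,t)-u(z,t)|\le C_1|x-z|^\gamma\quad(z\in\partial\Omega).
\end{equation}

{\em A consequence of (H3).} If $0<r=|x-y|\le\frac12$ and $p$ is a positive multiple of $x-y$, then
\begin{equation}\label{dir}
F(x,p,X)-F(y,p,X)\le\tilde\omega(r)|p|^\alpha\|X\|,\qquad\tilde\omega(r)=\omega(r)+ANr.
\end{equation}
By (H1) we may assume $|p|=\|X\|=1$. Put $Y=-X-rI$. Then $\|X\|,\|Y\|\le1/r$ and, for $\xi,d\in\R^N$,
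$$X(\xi+d)\cdot(\xi+d)+Y\xi\cdot\xi=Xd\cdot d+2X\xi\cdot d-r|\xi|^2\le(1+1/r)|d|^2.$$
So (H3) applies with $\zeta=1/r$ and gives $F(x,p,X)-F(y,p,X+rI)\le\omega(r)$. Now (\ref{dir}) follows from (H2).

\medskip
{\em The estimate in $x$.} Choose $r_0\in]0,\frac12]$ such that
$$2k^2\tilde\omega(r)+2|h|_\infty r\le a(1-\gamma^2)\qquad\text{for }r\le r_0.$$
Then choose $L>\max(K,C_1,2M'r_0^{-\gamma})$ with $a(1-\gamma^2)(\gamma L)^{1+\alpha}\ge2|f|_\infty$. We claim that
\begin{equation}\label{space}
u(x,t)-u(y,t)\le L|x-y|^\gamma.
\end{equation}
If not, the function $\Phi$ of Lemma \ref{double}, with $v=u$, $g=f$, $\beta=\gamma$ and $\kappa$ small, has a positive maximum. By (\ref{psi}) and (\ref{lat}), each maximum point satisfies $x,y\in\Omega$, $t>0$ and $0<|x-y|\le r_0$. So the lemma applies.

Testing (\ref{mat}) on the vectors $(\xi,\xi)$ gives $X+Y\le0$. Testing it on $(e,-e)$ then gives
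$$\tr(X+Y)\le(X+Y)e\cdot e\le-2(1-\gamma^2)\zeta.$$
Using (\ref{dir}), (H2), $\|X\|\le2k^2\zeta$ and $|p|=\zeta r$, we obtain
$$E\le\zeta|p|^\alpha\big(2k^2\tilde\omega(r)-2a(1-\gamma^2)+2|h|_\infty r\big)\le-a(1-\gamma^2)\zeta|p|^\alpha.$$
Moreover $\zeta|p|^\alpha=(\gamma L)^{1+\alpha}r^{(\gamma-1)(1+\alpha)-1}\ge(\gamma L)^{1+\alpha}$. Hence $E\le-2|f|_\infty$, which contradicts (\ref{key}).

\medskip
{\em The estimate in $t$.} Fix $(y,s)\in\widehat Q_T$ and $\delta>0$. On the parabolic boundary of $\Omega\times]s,T[$, (\ref{psi}) and (\ref{space}) give
$$|u(x,t)-u(y,s)|\le L|x-y|^\gamma+K(t-s)\le\Pi_{y,L,\delta}(x,t-s).$$
By Proposition \ref{bar}(b) and Theorem \ref{comp}, the inequality between the outer terms holds in the whole cylinder. At $x=y$, since $(\gamma-\sigma)(1+\alpha)=\gamma-\gamma/\theta$, it reads
$$|u(y,t)-u(y,s)|\le L\delta^\gamma+\big(C_0L^{1+\alpha}\delta^{\gamma-\gamma/\theta}+\Lambda\big)(t-s).$$
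For $t>s$ choose $\delta^\gamma=(t-s)^\theta$. As $\theta<1$, we get
$$|u(y,t)-u(y,s)|\le\big(L+C_0L^{1+\alpha}+\Lambda T^{1-\theta}\big)(t-s)^\theta.$$
Together with (\ref{space}), this proves the theorem.\qed

\begin{rema}\label{H4}
{\rm For regularity, \cite{D} also uses the hypothesis
$$\text{(H4)}\qquad|F(x,p,X)-F(y,p,X)|\le\tilde\omega(|x-y|)|p|^\alpha\|X\|,$$
with $\tilde\omega$ continuous and $\tilde\omega(0)=0$. If (H4) is assumed instead of (H3), and $\gamma\le\gamma_0$, then Theorem \ref{hold} still holds for every bounded solution $u\in C(\widehat Q_T)$ equal to $\psi$ on $\partial Q_T$.

Indeed, (H4) contains (\ref{dir}). The only other use of (H3) was to compare $u$ with the barriers. By (\ref{G}), $u$ and $-u$ are subsolutions of $w_t-G(\nabla w,D^2w)=|f|_\infty$. The upper barriers built from Proposition \ref{cone}, and the negatives of the lower ones, are supersolutions of this equation. Finally, the proof of Theorem \ref{comp} applies to $G$, because $X+Y\le0$ then gives $E\le0$.}
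\end{rema}

\begin{rema}
{\rm If the hypotheses hold for every $T>0$, the solutions for different $T$ agree by uniqueness. They define a solution on $\Omega\times\R^+$ which is H\"older continuous on each $Q_T$.}
\end{rema}

\end{document}
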